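# Generating integrals for products of reduced Coulomb Green's functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the generating integral and the integral moments of a product of $N$ reduced Coulomb Green's functions. The number of factors and their quantum numbers are arbitrary, and the factors are joined by functions $r^q\ln^m r\,e^{-\beta r}$. We find the domain of convergence, which includes negative powers. For all integer powers in this domain the integral is a finite combination of multiple polylogarithms, whose weight we determine exactly. Consequently, every coefficient of the $1/Z$ expansion of the Hartree–Fock energy of a closed-shell atom is a polylogarithmic number, and logarithmic corrections to the Coulomb potential produce only multiple zeta values in every order.

## I. Introduction

Perturbation theory in a hydrogen-like basis, such as the effective charge model [1], expresses corrections through the reduced Coulomb Green's function (RCGF) $G_{nl}$. After the angular integrations, one-electron corrections of order $N+1$ lead to the generating integral

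$$K=\int_0^\infty\!\!\cdots\!\int_0^\infty g_0(r_0)\,G_1(r_0,r_1)\,g_1(r_1)\cdots G_N(r_{N-1},r_N)\,g_N(r_N)\,dr_0\cdots dr_N, \tag{1}$$

where $G_j=G_{n_jl_j}$ and

$$g_j(r)=r^{q_j}\Lambda^{m_j}e^{-\beta_jr},\qquad \Lambda=\ln r+\gamma,\qquad m_j=0,1,2,\dots \tag{2}$$

Here $\gamma$ is Euler's constant. Wave functions are given by the integral moments

$$J_0=1,\qquad J_{j+1}(r)=\int_0^\infty G_{j+1}(r,r')\,g_j(r')J_j(r')\,dr', \tag{3}$$

and $K=\int_0^\infty g_NJ_N\,dr$.

The known general formulas concern $N=1$ and $m_j=0$. Johnson and Hirschfelder [2] obtained the RCGF explicitly, together with its moments for $\beta_0=Z/n$. Hill and Huxtable [3] found $K$ for $q_0=q_1=l+1$, with recurrences for higher powers. Dzikowski and Skoromnik [4] covered all $q_0,q_1\ge0$ by sums of hypergeometric functions.

Higher orders have been treated for particular potentials. For example, the third-order Coulomb corrections to quarkonium levels are known analytically and contain $\pi^2$, $\zeta(3)$ and $\zeta(5)$ [5,6]. The first coefficients of the Hartree–Fock $1/Z$ expansion for helium are also known in closed form [7,8]. We are not aware of an evaluation of (1) for general $N$, or of all-order statements in these two problems.

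Here we evaluate (1) and (3) for every $N$, including logarithms and negative powers, and prove that the transcendental weight of the answer cannot be lowered. The main difficulty is that a direct count allows two new integrations per Green's function, and one has to decide which of them really produce new functions.

Our tools have earlier sources. The Laplace transform of the radial equation was used in Refs. [3,9], and for Yukawa potentials in Ref. [10]. Iterated exponential integrals and their relation to polylogarithms and zeta values appear in Refs. [11–13]. Integration of hyperlogarithms is standard [14].

The results are stated in Sec. I B and compared with exactly known values in Sec. I C. Sections II and III derive them, and Sec. IV contains the remaining proofs.

### A. Definitions

We use atomic units and put

$$H_l=-\frac1{2r^2}\partial_rr^2\partial_r+\frac{l(l+1)}{2r^2}-\frac Zr,\qquad \kappa=\frac Zn,\qquad E_n=-\frac{\kappa^2}2 .$$

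For $n>l$, let $R\propto r^le^{-\kappa r}L^{2l+1}_{n-l-1}(2\kappa r)$ be the normalized eigenfunction. For $l\ge n$ we set $R=0$. As in Refs. [2,4],

$$(H_l-E_n)G_{nl}(r,r')=R(r)R(r')-\frac{\delta(r-r')}{rr'},\qquad \int_0^\infty G_{nl}(r,r')R(r)\,r^2dr=0. \tag{4}$$

To each RCGF we attach the exponent

$$\lambda=l\quad(n>l),\qquad \lambda=-l-1\quad(l\ge n). \tag{5}$$

The quantities $\kappa_j,\lambda_j$ refer to $G_j$, and $l_j=\kappa_j=\lambda_j=0$ for $j=0$ and $j=N+1$.

A word $c=(c_1,\dots,c_k)$ is a sequence of complex letters. Its length is $|c|=k$, and $\hat c=(c_2,\dots,c_k)$. The hyperlogarithms, or multiple polylogarithms, are defined by $L_\emptyset=1$ and

$$L_c'(p)=\frac{L_{\hat c}(p)}{p-c_1},\qquad L_c(p)-\frac{\ln^kp}{k!}\to0\quad(p\to+\infty). \tag{6}$$

They are linearly independent over the rational functions [14]. Adding the same number to $p$ and to all letters does not change them.

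The value $L_c(x)$ is obtained by continuation along the horizontal ray from $x+\infty$, passing above any letter. If $x$ is itself a letter, we take the constant term of the expansion in $p-x$ and $\ln(p-x)$.

In coordinate space we use $Y_\emptyset=0$ and

$$Y_c'=c_1Y_c-\frac{Y_{\hat c}}r,\qquad Y_c(r)=[\epsilon^{k-1}]\exp\Big(-\epsilon\Lambda-\sum_{j\ge2}\frac{\zeta(j)\epsilon^j}j\Big)+o(1)\quad(r\to0), \tag{7}$$

where $[\epsilon^{k-1}]$ extracts a Taylor coefficient. For example, $Y_{(a)}=e^{ar}$, $Y_{(0,0)}=-\Lambda$ and $Y_{(0,-a)}=\ln a-\mathrm{Ei}(-ar)$. Multiplication by $e^{-\beta r}$ subtracts $\beta$ from all letters.

Let $\mathbb F\subset\mathbb C$ be a field containing all letters, poles and evaluation points. Unless stated otherwise, $\mathbb F=\mathbb Q(Z,\beta_0,\dots,\beta_N)$. We introduce three spaces of finite sums.

- $\mathcal P_w$ is spanned over $\mathbb F$ by products of values $L_c(x)$ and $\zeta(k)$ of total weight at most $w$. These values have weights $|c|$ and $k$.
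- $\mathcal H_w$ is spanned by $u\,\varrho(p)L_c(p)$, with $\varrho\in\mathbb F(p)$, $u\in\mathcal P_v$ and $v+|c|\le w$.
- $\mathcal E_w$ is spanned by $u\,r^kY_c(r)$, with $k\in\mathbb Z$ and $u\in\mathcal P_v$, where $v$ plus the weight of $r^kY_c$ is at most $w$. The weight of $r^kY_c$ is $|c|-1$ for $k\ge0$ and $|c|$ for $k<0$.

### B. The main result

#### 1. Generating integrals

**Theorem 1.** Let $q_j,\beta_j$ be complex. The integral (1) converges absolutely if, for all $0\le i\le k\le N$,

$$l_i+l_{k+1}+\mathrm{Re}(q_i+\dots+q_k)>-1, \tag{8a}$$

$$\kappa_i+\kappa_{k+1}+\mathrm{Re}(\beta_i+\dots+\beta_k)>0. \tag{8b}$$

It does not converge absolutely if one of the conditions (8a) fails, or if the left side of one of the conditions (8b) is negative.

From now on the $q_j$ are integers and (8) holds. For $N=1$, condition (8a) reads $q_0,q_1\ge-l$ and $q_0+q_1\ge0$. For $l\ge1$ this is larger than the range of Ref. [4].

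Define

$$\omega(p)=\frac{(p-\kappa)^{n-l-1}}{(p+\kappa)^{n+l+1}},\qquad \sigma(p)=(p-\kappa)^{l-n}(p+\kappa)^{l+n}. \tag{9}$$

The RCGF is represented by an operator $\mathcal G$. For $l\ge n$ it is

$$\mathcal GS=-2\omega(p)\int_\kappa^p\sigma S\,dp. \tag{10}$$

For $n>l$ it is

$$\mathcal GS=-2\Big[F+\frac{2\kappa^2}n\,\omega\operatorname*{Res}_{p=\kappa}(\sigma F')\Big],\qquad F=\omega\int^p\sigma\Big[S+\frac{2\kappa^2}n\,\omega'\operatorname*{Res}_{p=\kappa}(\sigma S)\Big]dp, \tag{11}$$

where any primitive may be used. Let $D=-d/dp$ and $D^{-1}=\int_p^\infty$. When all $m_j=0$, the generating integral is $K=S_{N+1}(0)$, where

$$S_1=\frac{(l_1+q_0)!}{(p+\beta_0)^{l_1+q_0+1}},\qquad \Phi_j=\mathcal G_jS_j,\qquad S_{j+1}(p)=\big(D^{\,q_j+l_{j+1}-l_j-1}\Phi_j\big)(p+\beta_j). \tag{12}$$

All integrations here are algebraic operations. Indeed, partial fractions give $\varrho=\tilde\varrho'+\sum_a\varrho_a/(p-a)$ with $\tilde\varrho$ rational and $\varrho_a$ constant, and then

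$$\int\varrho L_c\,dp=\tilde\varrho L_c+\sum_a\varrho_aL_{(a,c)}-\int\frac{\tilde\varrho\,L_{\hat c}}{p-c_1}\,dp. \tag{13}$$

The last term has a shorter word, and it is absent for $c=\emptyset$. Factors $\Lambda^{m_j}$ are included by the finite rules (26) and (27) below.

To state the weight, put $b_j=1$ if $1\le j\le N$ and $n_j>l_j$. Put $s_j=1$ if $q_j+\lambda_j+\lambda_{j+1}<0$. In all other cases these numbers are zero. Let

$$w_j=\sum_{i=0}^{j-1}(m_i+s_i+b_{i+1}),\qquad w=w_{N+1},\qquad B_j=\sum_{i=0}^{j-1}\beta_i. \tag{14}$$

**Theorem 2.** The integral $K$ belongs to $\mathcal P_w$. Apart from $\zeta$ values, it involves only the values

$$L_c(B_k+\kappa_k),\qquad 1\le k\le N+1,\qquad\text{with letters in }\{B_i\pm\kappa_i:\ 0\le i\le\min(k,N)\}. \tag{15}$$

This includes the cases in which some of these points coincide.

**Theorem 3.** Fix any $n_j,l_j,m_j,q_j$ satisfying (8a). Choose $\beta_0,\dots,\beta_{N-1}$ in turn, subject to (8b), each outside a finite set that depends on the preceding choices. Then $K$, as a function of $\beta_N$, is a combination of hyperlogarithms of length at most $w$ with rational functions as coefficients. It is not such a combination of hyperlogarithms of length less than $w$, whatever letters are used.

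If $n_j>l_j$ for all $j$, then (8a) forces all $s_j=0$, so $w=N+\sum m_j$.

For $N=1$ and $m_j=0$, the theorems identify the functions hidden in the hypergeometric sums of Ref. [4]. When $n>l$, only logarithms and rational functions occur. When $l\ge n$, the weight is the number of indices $j\in\{0,1\}$ with $q_j\le l$.

#### 2. Integral moments

**Theorem 4.** The moments satisfy

$$J_j\in r^{\lambda_j}\mathcal E_{w_j},\qquad\text{with letters in }\{\pm\kappa_i+B_i-B_j:\ 0\le i\le j\}. \tag{16}$$

In the setting of (12), $J_j=r^{-l_j-1}\mathcal B\Phi_j$, where the inverse Laplace transform $\mathcal B$ is given by (26).

#### 3. Perturbation series

For closed subshells $a=(n_a,l_a)$, the radial Hartree–Fock equations after the scaling $r\to r/Z$ are

$$(H_{l_a}-\varepsilon_a)R_a+\frac{X_a}Z=0,\qquad X_a=\sum_b\Big[2(2l_b+1)U_0[R_b^2]R_a-\sum_{k\le l_a+l_b}C_{abk}U_k[R_aR_b]R_b\Big]. \tag{17}$$

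Here $H_l$ has unit charge, the $C_{abk}$ are rational, and $U_k[\rho]=\int_0^\infty r_<^kr_>^{-k-1}\rho(r')r'^2dr'$. The energy is

$$Z^2\sum_a2(2l_a+1)\Big[\varepsilon_a-\frac{\langle R_a,X_a\rangle}{2Z}\Big]=\sum_{M\ge0}E^{\rm HF}_MZ^{2-M}.$$

The expansion is understood as a formal series starting from the hydrogen orbitals.

**Theorem 5.**

(a) For every closed-shell configuration and every $M\ge1$, $E^{\rm HF}_M\in\mathcal P_{M-1}$ with $\mathbb F=\mathbb Q$.

(b) Let $V$ be a finite sum of terms $v\,r^k\Lambda^me^{-\mu r}$, with integer $k\ge-2$, $m\le m_*$ and $\mathrm{Re}\,\mu\ge0$. The $M$th Rayleigh–Schrödinger correction to a level $(n,l)$ is a polynomial in the couplings $v$. Its coefficients lie in $\mathcal P_{M(m_*+1)-1}$, where $\mathbb F$ is generated by $Z$ and the $\mu$'s.

(c) If in (b) all $\mu=0$ and the unit of length is such that $2\kappa=1$, these coefficients are rational combinations of multiple zeta values of weight at most $M(m_*+1)-1$.

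Part (c) applies to all iterations of the terms $\ln^mr/r$ in the static quarkonium potential.

### C. Comparison with exactly known values

The following calculations are done by hand, with $Z=1$, $m_j=0$ and $x=p+\kappa$.

*Stark effect.* For $n=l=1$, $q=(3,3)$ and $\beta=(1,1)$, Eq. (10) gives $\Phi_1=-6(x+2)/x^5$. Hence $K=-27/16$, and $4K/3=-9/4$ is the familiar quadratic Stark coefficient.

*A negative power.* For $n=2$, $l=1$, $q=(-1,2)$ and $\beta=(\frac12,\frac12)$, Eq. (11) gives

$$\Phi_1=-x^{-2}-2x^{-3}-(2\ln x+1)x^{-4}+2x^{-5},\qquad K=-2.$$

Differentiating $\langle r^{-4}\rangle_{2p}=Z^4/24$ with respect to $Z$ gives the same value.

*Two Green's functions.* Take $n_j=1$, $l_j=0$, $q=(0,0,0)$ and $\beta=(1,0,1)$. Then

$$\Phi_1=-\frac2{x^2}\Big[\ln\frac x2+2-\frac2x\Big],\qquad \Phi_2=-\frac2{x^2}\Big[2\,\mathrm{Li}_2\Big(1-\frac x2\Big)-6\ln\frac x2+\frac{10}x-\frac{23}2\Big], \tag{18}$$

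and $K=15+2\zeta(2)$. For $q=(0,2,0)$ one finds $K=\frac12+\zeta(2)$. The third-order ground-state coefficient for the perturbation $v/r^2$ is therefore

$$4\big[15+2\zeta(2)\big]-8\big[\tfrac12+\zeta(2)\big]=56.$$

This agrees with the exact energy $-2(1+\sqrt{1+8v})^{-2}=-\frac12+2v-10v^2+56v^3+\dots$

Finally, the helium coefficient $E_2^{\rm HF}=\frac9{32}\ln\frac34-\frac{13}{432}$ [7,8] has the weight allowed by Theorem 5(a). The weights 3 and 5 in Ref. [6] are those allowed by Theorem 5(c) for $m_*=1$ and $M=2,3$.

## II. Derivation of the main results

### A. Auxiliary estimates and the transformed equation

We use the following properties of the explicit RCGF [2,4].

- For $l\ge n$, $G_{nl}$ is the product of the regular solution of $(H_l-E_n)y=0$ at $r_<$ and the decaying solution at $r_>$.
- For $n>l$, $G_{nl}=R(r_<)P(r_>)+A(r_<)R(r_>)$, where $A=O(r^l)$ and $P=O(r^{-l-1})$ at the origin. At infinity $P$ and $A$ are asymptotic to nonzero multiples of $rR$ and $r^{-n-1}e^{\kappa r}$.

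In both cases

$$G_{nl}=-\frac2{2l+1}\frac{r_<^l}{r_>^{l+1}}\,(1+o(1))\qquad(r_>\to0), \tag{19}$$

and, for some constants $C$ and $d$,

$$|G_{nl}|\le C(1+r_>)^d\,\frac{\min(r_<,1)^l}{\min(r_>,1)^{l+1}}\,e^{-\kappa|r-r'|}. \tag{20}$$

Call a continuous function $f$ *admissible* if $f=O(r^\tau)$ at zero and $f=O(e^{-\nu r})$ at infinity, with $\tau+l>-1$ and $\nu+\kappa>0$. Splitting the integral at $r'=r$ and $r'=1$, we obtain from (20), for every $\epsilon>0$,

$$\int_0^\infty|G_{nl}(r,r')f(r')|\,dr'=\begin{cases}O\big(r^{\min(l,\tau)-\epsilon}\big),&r\to0,\\ O\big(e^{-(\min(\kappa,\nu)-\epsilon)r}\big),&r\to\infty.\end{cases} \tag{21}$$

By induction, the moment $J_j$ formed with absolute values obeys these bounds with the exponents

$$\min_{0\le i\le j}\big[l_i+\mathrm{Re}(q_i+\dots+q_{j-1})\big],\qquad \min_{0\le i\le j}\big[\kappa_i+\mathrm{Re}(\beta_i+\dots+\beta_{j-1})\big]$$

in place of the two minima. Conditions (8) with $k=j<N$ then make $g_jJ_j$ admissible for $G_{j+1}$. With $k=N$ they make $g_NJ_N$ integrable and exponentially decaying. This proves the first half of Theorem 1.

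Now let $f$ be admissible and $\varphi=\int G_{nl}f\,dr'$. By (4),

$$(H_l-E_n)\varphi=\eta R-\frac f{r^2},\qquad \eta=\int Rf\,dr,\qquad \int R\varphi\,r^2dr=0. \tag{22}$$

The function $y=r^{l+1}\varphi$ satisfies

$$(ry')'-(2l+1)y'+(2Z-\kappa^2r)y=2r^lf-2\eta r^{l+2}R .$$

By (21), $y\to0$ at the origin. The right side is integrable there, so $ry'$ has a limit. This limit is zero, since otherwise $y$ would diverge logarithmically.

Let $\Phi$ and $S$ be the Laplace transforms of $y$ and $r^lf$. Both are analytic in a half-plane that contains $p=\kappa$. No boundary terms arise in the transform, and we get

$$(p^2-\kappa^2)\Phi'+2\big[(l+1)p-Z\big]\Phi=-2(S+\tilde\eta\,\omega'),\qquad\text{that is,}\qquad \Big(\frac\Phi\omega\Big)'=-2\sigma(S+\tilde\eta\,\omega'). \tag{23}$$

Here $\tilde\eta$ is a constant, which vanishes for $l\ge n$. We used that the transform of $r^{l+1}R$ solves the homogeneous equation and is thus proportional to $\omega$.

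### B. Derivation for $l\ge n$

In this case $\omega$ has a pole at $\kappa$, where $\Phi$ is analytic. Hence $\Phi/\omega$ vanishes at $\kappa$, and integration of (23) gives $\Phi=\mathcal GS$ with $\mathcal G$ from (10).

### C. Derivation for $n>l$

Expanding about $p=\kappa$, and using $\sigma\omega'=2[Z-(l+1)p]/(p^2-\kappa^2)^2$, we find

$$\operatorname*{Res}_{p=\kappa}\sigma e^{-pr}=(2\kappa)^{2l+1}e^{-\kappa r}L^{2l+1}_{n-l-1}(2\kappa r),\qquad \operatorname*{Res}_{p=\kappa}\sigma\omega'=-\frac n{2\kappa^2}. \tag{24}$$

The derivative of the meromorphic function $\Phi/\omega$ has no residue. Therefore $\tilde\eta=(2\kappa^2/n)\operatorname{Res}\sigma S$, and $\Phi=-2F+\text{const}\cdot\omega$ with $F$ from (11).

By the first identity (24), the orthogonality condition in (22) is equivalent to $\operatorname{Res}\sigma\Phi'=0$. The second identity then fixes the constant and yields (11).

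Multiplication by $r$, $1/r$ and $e^{-\beta r}$ corresponds to $D$, $D^{-1}$ and the shift $p\to p+\beta$. Taking $f=g_jJ_j$ at each step proves (12).

## III. Derivation of the integral moments

### A. Evaluation of the auxiliary transforms

By (6), each $T\in\mathcal H_w$ has a convergent expansion $\sum T_{km}p^k\ln^mp$ at infinity. The indices $k$ and $m$ are bounded above, and $T_{km}\in\mathcal P_w$. We define $\mathcal BT$ term by term from

$$\mathcal B\,p^s=\frac{r^{-s-1}}{\Gamma(-s)} \tag{25}$$

and its derivatives with respect to $s$. The resulting series converges for $r>0$ and grows at most exponentially. It satisfies $\mathcal B(pT)=(\mathcal BT)'$ and $\mathcal B(DT)=r\,\mathcal BT$.

Polynomials are annihilated by $\mathcal B$. A term with $k\ge0$ and $m\ge1$ gives $r^{-k-1}$ times a polynomial in $\ln r$ of degree exactly $m-1$. Thus, if $\mathcal BT$ is integrable at zero, such terms are absent, and the Laplace transform of $\mathcal BT$ is $T$ minus its polynomial part.

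**Lemma 1.** $\mathcal B\mathcal H_w=\mathcal E_w$. No new letters arise in either direction, if poles are counted as letters.

*Proof.* Induction on $|c|$ gives

$$\mathcal B\,D^k\frac{L_{\hat c}}{p-c_1}=r^kY_c,\qquad \mathcal B\,p^kL_c=-\frac{d^k}{dr^k}\frac{Y_c}r\qquad(k\ge0). \tag{26}$$

Indeed, for $k=0$ the first left side obeys both conditions (7), because $r^{-\epsilon}/\Gamma(1-\epsilon)$ is the exponential written there. The second identity follows from $r\mathcal BL_c=\mathcal BDL_c=-Y_c$.

By the Leibniz rule, $k!\,L_c/(p-a)^{k+1}$ differs from $D^k[L_c/(p-a)]$ by terms with shorter words. Partial fractions and (26) therefore give $\mathcal B\mathcal H_w\subset\mathcal E_w$.

Conversely, (26) covers nonnegative powers of $r$. For $k\ge1$ we have $r^{-k}Y_c=-\mathcal BT$, where $D^{k-1}T=L_c$. Integrate by parts, always choosing the polynomial primitive that vanishes at the first letter. This expresses $T$ through words of length at most $|c|$ with polynomial coefficients. ∎

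**Lemma 2.** $\mathcal E_v\mathcal E_w\subset\mathcal E_{v+w}$, and the letters of a product are sums of letters of its factors. The functions $r^kY_c$ with $c\ne\emptyset$ are linearly independent over $\mathbb C$.

*Proof.* Let $a\circ$ be the linear operation $Y_e\mapsto Y_{(a,e)}$. Then, recursively,

$$Y_cY_d=(c_1+d_1)\circ\big(Y_{\hat c}Y_d+Y_cY_{\hat d}\big)+z\,e^{(c_1+d_1)r}, \tag{27}$$

because both sides obey the same first-order equation. The constant $z$ is found by setting $\Lambda=0$ in the boundary conditions (7). It is a rational polynomial in $\zeta$ values of weight $|c|+|d|-2$. This proves the first assertion.

Given a linear relation, multiply it by a power of $r$ so that all $k\ge0$, and take the Laplace transform. By (26), its longest words appear as $k!\,L_{\hat c}/(p-c_1)^{k+1}$. These functions are linearly independent. ∎

We also need local expansions. By (6), the expansion of $L_c$ in $p-x$ and $\ln(p-x)$ has coefficients that are $\mathbb F$-linear in the values at $x$ of $L_c,L_{\hat c},\dots,1$. Hence, if $T\in\mathcal H_w$ is meromorphic at $x$, its Laurent coefficients there lie in $\mathcal P_w$. Together with Lemma 1, this shows that an integrable, exponentially decaying function in $\mathcal E_w$ has its integral in $\mathcal P_w$.

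### B. Action of one Green's function

**Lemma 3.** Let $f$ be admissible and $r^\lambda f\in\mathcal E_w$. Then

$$\varphi\in r^\lambda\mathcal E_{w}\quad(l\ge n),\qquad \varphi\in r^\lambda\mathcal E_{w+1}\quad(n>l). \tag{28}$$

The only new letters are $\pm\kappa$, and the only new transcendental constants are hyperlogarithms at $p=\kappa$.

*Proof for $l\ge n$.* Write $r^{-l-1}f=\mathcal BT$ with $T\in\mathcal H_w$. After adding a polynomial to $T$, we have $S=D^{2l+1}T$. Since $\sigma$ is a polynomial of degree $2l$,

$$\int\sigma S\,dp=-\sum_{i=0}^{2l}\sigma^{(i)}D^{2l-i}T+\text{const}. \tag{29}$$

Thus (10) gives $\Phi\in\mathcal H_w$, and $r^{l+1}\varphi=\mathcal B\Phi\in\mathcal E_w$.

*Proof for $n>l$.* Now $S\in\mathcal H_w$. By (13), a primitive of an element of $\mathcal H_w$ is an element of $\mathcal H_w$ plus terms $uL_c$, with constant $u$, of total weight at most $w+1$. The two residues in (11) lie in $\mathcal P_w$ and $\mathcal P_{w+1}$. Consequently, $\Phi$ is an element of $\mathcal H_w$ plus terms $u\,\omega L_c$ of total weight at most $w+1$.

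The function $\omega$ has a single pole and is $O(p^{-2l-2})$ at infinity. Hence $\omega=D^{2l+1}\tilde\omega$ with $\tilde\omega$ rational. The difference $\omega L_c-D^{2l+1}(\tilde\omega L_c)$ contains only shorter words. Therefore $\Phi=T_0+D^{2l+1}T_1$, with $T_0\in\mathcal H_w$ and $T_1\in\mathcal H_{w+1}$, and

$$r^{-l}\varphi=r^{-2l-1}\mathcal BT_0+\mathcal BT_1\in\mathcal E_{w+1}.\qquad∎$$

### C. Weights of $J_j$ and $K$

We start from $J_0=Y_{(0)}$ and assume (16) for some $j$. Multiplication by $\Lambda=-Y_{(0,0)}$ adds at most one to the weight and creates no letters. Multiplication by a power of $r$ adds at most one if the power is negative, and nothing otherwise. Thus

$$r^{\lambda_{j+1}}g_jJ_j\in\mathcal E_{w_j+m_j+s_j},$$

with all letters shifted by $-\beta_j$. For $j<N$, Lemma 3 gives (16) for $j+1$. This proves Theorem 4.

For $j=N$ we obtain $g_NJ_N\in\mathcal E_w$, and hence $K\in\mathcal P_w$. Apart from $\zeta$ values, constants enter only through evaluation at $p=\kappa_k$ in step $k$, and at $p=0$ in the final integral. Shifting arguments and letters by $B_k$ turns them into the values (15). This proves Theorem 2.

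## IV. Proofs

### A. Divergence outside the domain

Fix a small $\delta$ and an interval $i\le j\le k$, and keep all other variables in $[\delta/2,\delta]$.

First let $r_i,\dots,r_k\in[t,2t]$ with $t\le\delta/4$. By (19), the integral of the absolute value over this box is at least a positive constant times $t^{1+l_i+l_{k+1}+\mathrm{Re}(q_i+\dots+q_k)}$. If (8a) fails, the sum over dyadic values of $t$ diverges.

Next let $r_i,\dots,r_k\in[t,t+1]$ with $t$ large. The asymptotic forms in Sec. II A give $|G_{nl}|\ge r_>^{-d}e^{-\kappa|r-r'|}$ for some $d$, provided that $r_>$ is large and either $r_<\in[\delta/2,\delta]$ or $r_>-r_<\le1$. If the left side of (8b) is negative, the contribution of this box grows exponentially with $t$. This completes the proof of Theorem 1.

### B. The weight cannot be lowered

**Homogeneous solutions.** Substituting $r^{-l-1}e^{\mp\kappa r}\sum y_kr^k$, $y_0=1$, into $(H_l-E_n)y=0$ gives

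$$(k+1)(k-2l)\,y_{k+1}=\pm2\kappa\,(k-l\mp n)\,y_k. \tag{30}$$

For $l\ge n$ both series can be terminated, at $k=l\pm n$. They give two solutions $W_\mp$. The difference $W=W_+-W_-$ is nonzero and less singular than $r^{-l-1}$, so it is $O(r^l)$.

For $n>l$ the recurrence with the upper sign is inconsistent at $k=2l$. The second solution $R\int(rR)^{-2}dr$ thus contains a logarithm, so that $\operatorname{Res}_{r=0}(rR)^{-2}\ne0$.

Call a Laurent polynomial times one exponential an *elementary term*. Its *order* is its lowest power of $r$. We have shown that the nonzero elementary terms solving the homogeneous equation are the multiples of $W_\pm$ for $l\ge n$, and of $R$ for $n>l$. All of them have order $\lambda$.

**Leading coefficients.** By Lemma 2, an expansion $\varphi=\sum_cA_c(r)Y_c$ with Laurent polynomials $A_c$ is unique. The largest value of $|c|-1$ in it is the *height* of $\varphi$. The nonzero elementary terms $A_ce^{c_1r}$ belonging to the longest words are its *leading coefficients*.

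By (7), differentiation and multiplication by an elementary term cannot raise the height. On leading coefficients they act as on ordinary functions.

Multiplication by $\Lambda$ raises the height by exactly one and preserves the lowest order among the leading coefficients. To see this, note that by (27) the longest words in $-\Lambda Y_c$ are obtained by doubling each letter of $c$ in turn. If we encode $c$ by $c_1$ and the word of differences $c_i-c_{i+1}$, this operation is the shuffle product with the letter $0$. It is injective, since the shuffle algebra has no zero divisors [15].

**Induction.** We claim that $J_j$ has height at least $w_j$ and a leading coefficient of order at most $\lambda_j$. This is true for $J_0$.

Assume it for $j$. Write $f=g_jJ_j$, $\varphi=J_{j+1}$ and $\beta=\beta_j$, and let $n,l,\kappa,\lambda$ refer to $G_{j+1}$. Then $f$ has height $h\ge w_j+m_j$. It has a leading coefficient $F=e^{-\beta r}F_0$ of order at most $\lambda_j+q_j$, with $F_0$ independent of $\beta$. We exclude the two values of $\beta$ for which the exponential in $F$ is $e^{\pm\kappa r}$.

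By (22), the height of $\varphi$ is at least $h$. If it exceeds $h$, all leading coefficients of $\varphi$ solve the homogeneous equation and have order $\lambda$. If it equals $h$, some leading coefficient $U$ satisfies $(H_l-E_n)U=-F/r^2$. In that case every homogeneous solution $T$ obeys

$$\big[r^2(TU'-T'U)\big]'=2TF. \tag{31}$$

We take $T=W_\pm$ or $T=R$, and distinguish two cases.

*Case 1: $r^\lambda F$ has a pole at zero.* This always happens when $s_j=1$. The residue of $TF$ at zero is a nonzero polynomial in $\beta$, and we exclude its roots. Then (31) is impossible, so the height is at least $h+1$.

For $n>l$ the height cannot equal $h+1$ either. The leading coefficients would then be multiples of $R$, so $\Omega=r^2(R\varphi'-R'\varphi)$ would have height at most $h$. The identity $\Omega'=2Rf-2\eta r^2R^2$ would exhibit $2RF$ as the derivative of an elementary term, contradicting its nonzero residue.

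Thus the height is at least $h+1+b_{j+1}$.

*Case 2: $r^\lambda F$ is regular at zero.* Now $s_j=0$, and $TF$ is a polynomial times a nonconstant exponential. It has a unique primitive $Q_T$ of the same form. The value $Q_T(0)$ is rational in $\beta$ and equals $-\int_0^\infty TF\,dr$ for large $\beta$.

Suppose that the height of $\varphi$ is $h$. Then (31) gives $r^2(TU'-T'U)=2Q_T$.

For $l\ge n$, it follows that $r^2(WU'-W'U)$ takes the value $2Q_{W_+}(0)-2Q_{W_-}(0)$ at zero. This rational function of $\beta$ is the Laplace transform of $-2WF_0$, so it is nonzero, and we exclude its zeros. Since $W=O(r^l)$, the order of $U$ is at most $-l-1=\lambda$, as required.

For $n>l$, we get $(U/R)'=2Q_R/(rR)^2$. The Taylor coefficients of $Q_R(r)-Q_R(0)=\int_0^rRF\,dr$ are polynomials in $\beta$. Hence

$$\operatorname*{Res}_{r=0}\frac{Q_R}{(rR)^2}=Q_R(0)\operatorname*{Res}_{r=0}\frac1{(rR)^2}+\text{a polynomial in }\beta.$$

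The first term is a nonzero rational function vanishing at infinity, so the sum has finitely many zeros, which we exclude. A derivative has no residue, so we have a contradiction, and the height is at least $h+1$.

In all cases the claim holds for $j+1$.

**Conclusion of the proof.** The function $\psi=r^{q_N}\Lambda^{m_N}J_N$ has height at least $w_N+m_N$. If $s_N=1$, it also has a leading coefficient of negative order. Thus it contains a term $r^kY_c$ of weight at least $w$.

The integral $K(\beta_N)$ is the Laplace transform of $\psi\in\mathcal E_w$, so it lies in $\mathcal H_w$. If it could be written with words of length less than $w$, Lemma 1 with $\mathbb F=\mathbb C$ would express $\psi$ through terms of weight less than $w$. This contradicts Lemma 2, and Theorem 3 follows.

### C. Perturbation series

*Part (a).* The kernel $-2r_<^k/[(2k+1)r_>^{k+1}]$ satisfies (4) with $Z=\kappa=0$, $l=k$ and $R=0$. For an admissible $f$, which now decays exponentially, $r^{k+1}\varphi$ is bounded and tends to zero at the origin. So (23) holds with $\omega=p^{-2k-2}$ and $\sigma=p^{2k}$, and $\Phi/\omega\to0$ as $p\to0^+$. Equations (10) and (29) therefore remain valid. Taking $f=r^2\rho$, we obtain

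$$r^{1-k}\rho\in\mathcal E_w\quad\Longrightarrow\quad U_k[\rho]\in r^{-k-1}\mathcal E_w. \tag{32}$$

Let $\mathcal N_a$ be the normalization factor of the hydrogen orbital, so that $\mathcal N_a^2\in\mathbb Q$. We show by induction that the coefficient $R_a^{(M)}$ of $Z^{-M}$ lies in $\mathcal N_ar^{l_a}\mathcal E_M$, decays exponentially, and is $O(r^{-\epsilon})$ at zero for every $\epsilon>0$. At the same time we show that $\varepsilon_a^{(M)}\in\mathcal P_{M-1}$ for $M\ge1$.

In order $M\ge1$, Eq. (17) has the form (22) with

$$f=r^2\Big[X_a^{(M-1)}-\sum_{i=1}^{M-1}\varepsilon_a^{(i)}R_a^{(M-i)}\Big].$$

Its normalized solution is

$$\varepsilon_a^{(M)}=\int R_a^{(0)}f\,dr,\qquad R_a^{(M)}=\int G_{n_al_a}f\,dr'-\frac12R_a^{(0)}\sum_{i=1}^{M-1}\langle R_a^{(i)},R_a^{(M-i)}\rangle .$$

The potentials $U_k$ are bounded, so $f$ is admissible, and (21) gives the stated behavior at zero and infinity.

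Since $k\le l_a+l_b$, Lemma 2 and (32) show that $r^{l_a}f\in\mathcal N_a\mathcal E_{M-1}$. Hence $\varepsilon_a^{(M)}\in\mathcal P_{M-1}$. The overlap integrals lie in $\mathcal P_M$, and Lemma 3 completes the induction.

The coefficient of $Z^{1-M}$ in $\langle R_a,X_a\rangle$ lies in $\mathcal P_{M-1}$ for the same reason as $\varepsilon_a^{(M)}$. This proves (a).

*Part (b).* The Rayleigh–Schrödinger recursion writes the $M$th energy correction as a sum of products of integrals (1). Each product contains $M-1$ Green's functions and $M$ factors $V$, and the normalization factor of $R$ occurs only squared.

All $q_j\ge0$ and $\mathrm{Re}\,\beta_j\ge0$, and the two end functions contain $e^{-\kappa r}$. Thus (8) holds and all $s_j=0$. Theorem 2 bounds the weight by $M-1+Mm_*$.

*Part (c).* If all $\mu=0$, then $B_0=0$, $B_1=\dots=B_N=\kappa$ and $B_{N+1}=2\kappa$. For $2\kappa=1$ we have $\mathbb F=\mathbb Q$, and the values (15) are $L_c(1)$ with letters $0$ and $1$. The substitution $p=1/t$ turns them into regularized iterated integrals of $dt/t$ and $dt/(1-t)$ over $[0,1]$.

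These are rational combinations of multiple zeta values of the same weight, and so are their products [14]. This proves (c).

## V. Conclusion

We have extended the generating integral and the integral moments from one reduced Coulomb Green's function to any number of them, with logarithmic factors and all admissible integer powers. They are obtained by finitely many algebraic operations on hyperlogarithms. For generic exponents the weight is exactly the number $w$ in (14), although it can drop at special values. The same calculus gives closed forms in every order of the closed-shell Hartree–Fock $1/Z$ expansion and of perturbation theory with power, Yukawa and logarithmic potentials.

We have not treated equality in (8b) or the convergence of the perturbation series. Electron correlation involves the two-electron Green's function, which is not of the form (1), and also lies outside these results.
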